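\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bd}{\mathbf{d}}

\title{The sharp degree threshold for stability of\\ color-biased Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The color-bias of a Hamilton cycle in an $r$-edge-colored $n$-vertex graph is the largest amount by which the number of its edges in one color differs from $\frac nr$. Chen, Rong and Xu proved that if the minimum degree is at least $\frac n2+6r^2m$ and every Hamilton cycle has color-bias less than $m$, then the graph agrees with one of two extremal constructions up to an error of $100r^2m$.

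We show that minimum degree $\frac n2+m$ suffices and that $\frac n2+m-\frac12$ does not, for all $r\ge2$ and $m\ge1$. We also reduce the error to $O(rm)$, which is the optimal order. We then extend the classification to all graphs of minimum degree at least $\frac n2$, where exactly two further structures appear. Finally, we disprove the conjecture of Chen, Rong and Xu that robust Hamiltonicity can replace the degree condition, and we prove a corrected version for graphs of linear minimum degree.
\end{abstract}

\section{Introduction}
Dirac's theorem~\cite{Dirac} says that a graph on $n\ge3$ vertices with minimum degree at least $\frac n2$ has a Hamilton cycle. Discrepancy theory suggests a colored version of the problem: when the edges are colored, must some Hamilton cycle use the colors unevenly? This has been studied in dense, random and randomly perturbed graphs~\cite{BCJP,BCL,CCY,FHLT,GKM}, and more recently in hypergraphs~\cite{BCHM,DTY}. Here we describe, in the whole range of Dirac's theorem, the colored graphs for which the answer is no.

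Throughout, $r\ge2$ and $m\ge1$ are integers, and $G$ is a graph on $n\ge3$ vertices with a coloring $\chi:E(G)\to[r]$. We write $\delta(G)$, $\alpha(G)$ and $\kappa(G)$ for the minimum degree, the independence number and the connectivity, and $G[A,B]$ for the bipartite subgraph between $A$ and $B$. Constants hidden by $O(\cdot)$ are absolute. Following~\cite{CRX}, a subgraph is \emph{$s$-nearly empty} if it has no matching of size $s$, and \emph{$(s,k)$-nearly monochromatic} if its edges of colors other than $k$ form an $s$-nearly empty graph.

Let $w_i(F)$ be the number of edges of color $i$ in $F$. The \emph{color-bias} of a Hamilton cycle $H$ is
\[
d_\chi(H)=\max_{i\in[r]}\Bigl|w_i(H)-\frac nr\Bigr|,
\]
and we call $G$ \emph{$m$-balanced} if $d_\chi(H)<m$ for all its Hamilton cycles $H$. Balogh, Csaba, Jing and Pluh\'ar~\cite{BCJP} showed for $r=2$ that minimum degree $(\frac{r+1}{2r}+\eps)n$ forces a Hamilton cycle of linear color-bias. Freschi, Hyde, Lada and Treglown~\cite{FHLT} and Gishboliner, Krivelevich and Michaeli~\cite{GKM} proved this for all $r$. Behague, Chakraborti and Le\'on~\cite{BCL} then found asymptotically how often one color can be made to appear at each minimum degree above this threshold. The threshold is attained by two constructions from~\cite{FHLT}, in which all Hamilton cycles have color-bias zero.

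\paragraph{Construction I, for general $r$:} Fix a color $k$. The parts are $V_1,\dots,V_r$, with $|V_k|=\frac{r+1}{2r}n$ and $|V_i|=\frac n{2r}$ for $i\ne k$. Every edge has an end in $V_k$, and it has color $i$ if its other end lies in $V_i$ (possibly $i=k$).

\paragraph{Construction II, for $r=3$:} The parts are three independent sets $V_1,V_2,V_3$ of size $\frac n3$. An edge between $V_i$ and $V_j$ has the color that is neither $i$ nor $j$.

\medskip
After a partial stability result of Chen, Cheng and Yan~\cite{CCY}, Chen, Rong and Xu showed that these two constructions govern the problem far below the threshold.

\begin{theorem}[\cite{CRX}]\label{thm:CRX}
Let $r\ne3$ and $s=100r^2m$, and let $n$ be sufficiently large. If $G$ is $m$-balanced and $\delta(G)\ge\frac n2+6r^2m$, then there are a color $k$ and a partition $V_1,\dots,V_r$ of $V(G)$, with the sizes of Construction~I, such that
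\begin{itemize}
\item $G[V_k]$ is $(s,k)$-nearly monochromatic;
\item $G[V_i,V_k]$ is $(s,i)$-nearly monochromatic for each $i\ne k$;
\item $G-V_k$ is $s$-nearly empty.
\end{itemize}
For $r=3$, either this holds or the analogous statement for Construction~II does.
\end{theorem}

They showed that an additive term of order $m$ is needed when $r=2$, and left open whether it is needed when $r\ge3$. We determine this term exactly for every $r$.

We use a stronger notion of approximation. Part sizes may always be rounded up or down. We say that $G$ is \emph{$s$-close} to a construction if $V(G)$ has a partition with the prescribed sizes such that, after at most $s$ vertices are deleted, all remaining edges obey the rules of the construction. For Construction~I this implies the three properties in Theorem~\ref{thm:CRX} with $s+1$ in place of $s$, and likewise for Construction~II.

\begin{theorem}\label{thm:sharp}
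There is an absolute constant $C$ such that, for all $n$, $r$ and $m$, every $m$-balanced graph $G$ with
\[
\delta(G)\ge\frac n2+m
\]
is $Crm$-close to Construction~I or, if $r=3$, to Construction~I or~II.
\end{theorem}

Below this degree two more structures occur. The first is the two-clique example of~\cite{CRX} with its small separator removed.

\paragraph{Construction III, for $r=2$:} The parts $V_1,V_2$ have size $\frac n2$. There are no edges between them, and the edges inside $V_i$ have color $i$.

\paragraph{Construction IV, for general $r$:} The parts are $V_0$, of size $\frac n2$, and $V_1,\dots,V_r$, of size $\frac n{2r}$ each. An edge between $V_0$ and $V_i$ has color $i$; we call $V_1\cup\dots\cup V_r$ the \emph{deciding side}. One of the two sides $V_0$ and $V_1\cup\dots\cup V_r$ is independent and is denoted by $A$. The edges inside the other side $B$, and their colors, are arbitrary. (A coloring of this kind, with $B$ deciding, is used at larger minimum degrees in~\cite{BCL}.)

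\begin{theorem}\label{thm:dirac}
There is an absolute constant $C$ such that, for all $n$, $r$ and $m$, every $m$-balanced graph $G$ with $\delta(G)\ge\frac n2$ is $Crm$-close to one of Constructions I--IV.
\end{theorem}

With a somewhat larger minimum degree, still of smaller order than in Theorem~\ref{thm:CRX}, the parameter $s$ no longer depends on $r$. For $r\le3$ this is already contained in Theorem~\ref{thm:sharp}.

\begin{theorem}\label{thm:rfree}
There is an absolute constant $C$ such that, if $r\ge4$ and $G$ is $m$-balanced with $\delta(G)\ge\frac n2+Crm$, then the conclusion of Theorem~\ref{thm:CRX} holds with $s=Cm$.
\end{theorem}

The next two examples show that these results are sharp. In both, $p$ is a large integer.

\paragraph{The degree condition is exact:} Let $A=A_1\cup\dots\cup A_r$ be independent, with $|A_1|=|A_2|=p-\lfloor m/2\rfloor$ and $|A_i|=p$ for $i\ge3$. Let $B$ be a clique of size $|A|+2m-1$, and join each $A_i$ completely to $B$ in color $i$. Give color $1$ to the edges inside one half of $B$, and color $2$ to the other edges inside $B$. Then $\delta(G)=\frac n2+m-\frac12$, and $n=2rp+\sigma$, where $\sigma=1$ for odd $m$ and $\sigma=-1$ for even $m$.

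A Hamilton cycle has exactly $2m-1$ edges inside $B$. So it uses each color $i\ge3$ exactly $2p$ times, and the number of times it uses color $1$ or $2$ is within $m-\frac12$ of $2p+\frac\sigma2$. As $\frac nr=2p+\frac\sigma r$, the graph is $m$-balanced. After deleting any $\frac n5$ vertices it is still connected and has monochromatic triangles in two colors, so it is not $\frac n5$-close to any of Constructions I--III. Thus Theorem~\ref{thm:sharp} fails at degree $\frac n2+m-\frac12$ for all $r$ and $m$. The example also gives a negative answer to the question in~\cite{CRX} of whether Constructions I and III are the only possibilities for $r=2$.

\paragraph{The error has the right order:} Let $r\ge4$ and $m\ge2$. Take the complete tripartite graph with classes $A=\bigcup_{i=1}^rA_i$, $B$ and $Y=\bigcup_{i=1}^rY_i$, where $|A_i|=p$, $|B|=rp$ and $|Y_i|=m-1$. Give color $i$ to all edges meeting $A_i$ and to all edges between $Y_i$ and $B$. A Hamilton cycle uses each color between $2p$ and $2p+2(m-1)$ times, so $G$ is $m$-balanced. Also $\delta(G)=\frac n2+\frac{r(m-1)}2\ge\frac n2+m$.

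In any partition with the sizes of Construction~I, the part $V_k$ contains at least $|Y|$ vertices of $B$, and its complement contains at least $|Y|$ vertices of $A\cup B$. At least half of $Y\setminus Y_k$ lies in one of these two sets. Hence the three properties in Theorem~\ref{thm:CRX} require $s>\frac{(r-1)(m-1)}2$. So the term $Crm$ has the optimal order, both as the error in Theorems~\ref{thm:sharp} and~\ref{thm:dirac} and as the degree surplus in Theorem~\ref{thm:rfree}.

\medskip
Chen, Rong and Xu~\cite[Conjecture~3.1]{CRX} conjectured that the degree condition can be dropped if $G-U$ is Hamiltonian whenever $|U|\le Cm$: an $m$-balanced graph with this property should resemble one of the known constructions. This fails for every $r$, even at minimum degree $(\frac12-\eps)n$.

\paragraph{A counterexample to the conjecture:} Let $2r\mid n$, and let $h$ be even with $0<h<\frac n{4r}$. Take disjoint sets $A,B_1,\dots,B_r$ with
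\[
|A|=\frac{n-h}2,\qquad |B_1|=\frac n{2r}+h,\qquad |B_2|=\frac n{2r}-\frac h2,\qquad |B_i|=\frac n{2r}\quad(i\ge3).
\]
Join $A$ completely to each $B_i$ in color $i$, make $B_1$ a clique of color $2$, and add no other edges. Then $\delta(G)=\alpha(G)=\frac{n-h}2$. Every Hamilton cycle has exactly $h$ edges inside $B_1$, and so uses each color exactly $\frac nr$ times. If $|U|\le h$, then $G-U$ has between $0$ and $2h$ more vertices outside $A$ than in $A$. A path with that many edges in $B_1\setminus U$ extends to a Hamilton cycle of $G-U$.

However, $G$ is not $s$-close to any of the four constructions for $s<\frac h2$. The value of $\alpha(G)$ excludes Construction~IV. After $s$ deletions there remain $a\in A$, $b,b'\in B_1$ and $c\in B_2$. The triangle $abb'$ has colors $1,1,2$, which excludes Constructions II and III. In Construction~I this triangle would force all edges at $a$ to have color $1$, whereas $\chi(ac)=2$. Taking $h$ linear in $n$ refutes the conjecture.

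\medskip
In this example, as in Constructions I and II, the colors are determined by weights on the vertices. An \emph{$i$-potential} of a colored graph is a real function $\phi$ on its vertices such that
\[
\phi(u)+\phi(v)=w_i(uv)\qquad\text{for every edge }uv.
\]
If there is one, every Hamilton cycle has exactly $2\sum_v\phi(v)$ edges of color $i$. For dense graphs, potentials give the correct form of the conjecture.

\begin{theorem}\label{thm:robust}
For every $\eps>0$ there is an integer $C=C(\eps)$ with the following property. Let $G$ be $m$-balanced with $\delta(G)\ge\eps n$, and suppose that $G-U$ is Hamiltonian whenever $|U|\le Cm$. Then for each color $i$ there is a set $X_i$ of at most $Cm$ vertices such that $G-X_i$ has an $i$-potential with values in $[-C,C]$.
\end{theorem}

\section{The proofs}
A \emph{linear forest} is a union of vertex-disjoint paths. We quote two classical results; the case $h=0$ of the first is Dirac's theorem.

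\begin{lemma}[P\'osa~\cite{Posa}]\label{lem:posa}
If $h\ge0$ and $\delta(G)\ge\frac{n+h}2$, then every linear forest in $G$ with at most $h$ edges lies in a Hamilton cycle.
\end{lemma}

\begin{lemma}[Nash-Williams~\cite{NW}]\label{lem:NW}
If $G$ is $2$-connected and $\delta(G)\ge\max\{\frac{n+2}3,\alpha(G)\}$, then $G$ is Hamiltonian.
\end{lemma}

Write $\bw(F)=(w_1(F),\dots,w_r(F))$, and let $\be_1,\dots,\be_r$ be the standard basis of $\mathbb R^r$. Any two Hamilton cycles $H,H'$ of an $m$-balanced graph satisfy
\begin{equation}\label{eq:spread}
|w_i(H)-w_i(H')|<2m\qquad\text{for all }i\in[r].
\end{equation}

\subsection{High-level overview of the proof}
We begin, as in~\cite{CRX}, by deleting a maximal family of disjoint small subgraphs that could be used to change a color count. The bowties of~\cite{CRX} need triangles, so we use the even-cycle switchers of Christoph, Nenadov and Petrova~\cite{CNP} instead. Once these are gone, alternating sums along short paths define a potential. To bound the number of switchers we must fit them into one Hamilton cycle, and we do this from robust Hamiltonicity alone by an absorption argument. This proves Theorem~\ref{thm:robust}.

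For Dirac graphs we use the familiar division into a non-extremal and two extremal cases (see, e.g.,~\cite{KLS}), but at the scale $rm$ rather than $\eps n$. In the non-extremal case, Lemma~\ref{lem:NW} lets us apply Theorem~\ref{thm:robust}, and the potentials lead to Construction I or II. A small separator leads to Construction~III, and an independent set of size almost $\frac n2$ leads to Construction~IV. In these two cases a degree surplus of $m$ gives enough freedom to change a color count by $2m$, unless $G$ is close to Construction~I.

\subsection{Bad switchers and their removal}
\begin{defn}
A \emph{switcher} is a pair $(P,P')$ of paths with the same vertex set and the same two ends. It is \emph{$i$-bad} if $w_i(P)\ne w_i(P')$.
\end{defn}

\begin{lemma}\label{lem:switch}
Let $G$ be $m$-balanced, and let $(P_j,P_j')$, $j\in[2m]$, be vertex-disjoint $i$-bad switchers. Then no Hamilton cycle contains all of $P_1,\dots,P_{2m}$.
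\end{lemma}

\begin{proof}
In such a cycle each $P_j$ could be replaced by $P_j'$ independently. Always choosing the path with more edges of color $i$, or always the one with fewer, gives two Hamilton cycles that violate~\eqref{eq:spread}.
\end{proof}

Let $\ell\ge3$ and $L=2\ell^2$. A graph is \emph{$(K,\ell)$-linked} if, after deleting any set of at most $K$ vertices, any two remaining vertices are joined both by an odd path and by an even path of length at most $\ell$.

We recall the construction from~\cite{CNP}. Let $D=v_0v_1\dots v_{2h-1}$ be a cycle with $h\le\ell+1$, and let $M,M'$ be its two perfect matchings. For $1\le j<h$ join $v_j$ to $v_{2h-j}$ by a path $S_j$ of length at most $\ell$, so that these paths are disjoint and have no inner vertex on $D$. For $0\le j<h$, exactly one of the edges $v_jv_{j+1}$ and $v_{2h-j-1}v_{2h-j}$ lies in $M$, where $v_{2h}=v_0$. Therefore $M\cup\bigcup_jS_j$ and $M'\cup\bigcup_jS_j$ are $v_0$--$v_h$ paths on the same vertex set. We call this switcher a \emph{ladder} on $D$. It has at most $2h+(h-1)(\ell-1)<L$ vertices, so in an $(L,\ell)$-linked graph the paths $S_j$ can be found one by one.

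\begin{prop}\label{prop:potential}
Let $G$ be $(2Lm,\ell)$-linked, and let $i$ be a color. Then either $G$ contains $2m$ vertex-disjoint $i$-bad switchers with at most $L$ vertices each, or there is a set $X$ of at most $2Lm$ vertices such that $G-X$ has an $i$-potential with values in $[-\ell,\ell]$.
\end{prop}

\begin{proof}
Suppose the first alternative fails, and delete a maximal family of disjoint $i$-bad switchers with at most $L$ vertices each. This removes at most $(2m-1)L$ vertices, so the remaining graph $G_0$ is $(L,\ell)$-linked. Every even cycle of length at most $2\ell+2$ in $G_0$ carries a ladder, which is not $i$-bad. Hence the two perfect matchings of such a cycle have equally many edges of color $i$.

We may assume that $G_0$ has a vertex $z$. For a path $P=u_0u_1\dots u_a$ ending at $u_a=z$, put
\[
\sigma(P)=\sum_{j=0}^{a-1}(-1)^jw_i(u_ju_{j+1}).
\]
Let $u\ne z$, and let $P,P'$ be $u$--$z$ paths in $G_0$ of the same parity and of length at most $\ell+1$. Choose a $u$--$z$ path $P''$ of that parity and of length at most $\ell$ avoiding the inner vertices of both. Either $P=P''$ is a single edge, or $P\cup P''$ is an even cycle of length at most $2\ell+2$. In both cases $\sigma(P)=\sigma(P'')$, and similarly $\sigma(P')=\sigma(P'')$. So on these paths $\sigma$ has one value for each parity. Let $\phi(u)\in[-\ell,\ell]$ be the average of the two values.

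Now let $uv$ be an edge of $G_0-z$. Take an odd and an even $v$--$z$ path of length at most $\ell$ in $G_0-u$. Adding $uv$ to either path $P$ changes its parity and gives the value $w_i(uv)-\sigma(P)$. Averaging yields $\phi(u)=w_i(uv)-\phi(v)$. Thus $\phi$ is an $i$-potential of $G_0-z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Assume $\eps<1$ and set
\[
\ell=\lceil25/\eps\rceil,\qquad L=2\ell^2,\qquad \gamma=\eps^2/10,\qquad t=\lceil2\eps^{-1}\ln(1/\gamma)\rceil,\qquad K=2L(t+3)m.
\]
Let $C=\lceil4L(t+3)/\gamma\rceil$. If $n\le Cm$ we take $X_i=V(G)$, so assume $n>Cm$. Then $2K\le Cm$ and $2K\le\gamma n$.

\smallskip\noindent\textbf{Step 1: $G$ is $(K,\ell)$-linked.}
Let $|U|<2K$. The graph $G-U$ is Hamiltonian, and stays so after deleting one more vertex. One of these two Hamilton cycles is odd, so $G-U$ is connected and not bipartite. Its minimum degree is at least $\eps n/2$. Taking every third vertex of a shortest path gives vertices with disjoint neighborhoods, so the diameter is less than $6/\eps$. A breadth-first search then gives an odd cycle of length less than $13/\eps$.

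Now let $|U|\le K$ and let $u,v\notin U$ be distinct. Choose such an odd cycle $D$ in $G-U-u-v$, and two vertices $a,b$ on it. Choose a shortest $u$--$a$ path avoiding $U$, $v$ and $D-a$. Then choose a shortest $v$--$b$ path avoiding $U$, the first path and $D-b$. Each choice avoids fewer than $2K$ vertices. The two arcs of $D$ complete these paths to $u$--$v$ paths of both parities and of length at most $\ell$.

\smallskip\noindent\textbf{Step 2: setting aside a few vertices.}
Since $\sum_v\binom{d(v)}2\ge n\binom{\eps n}2$, some two vertices $x,y$ have at least $\eps^2n/2=5\gamma n$ common neighbors. For any set $W$, by averaging, some vertex other than $x,y$ is adjacent to at least $\eps|W|/2$ vertices of $W$. Applying this $t$ times gives a set $Q$ with $|Q|\le t$ and $x,y\notin Q$ such that all but at most $\gamma n$ vertices have a neighbor in $Q$.

Apply Proposition~\ref{prop:potential} to the $(2Lm,\ell)$-linked graph $G-(Q\cup\{x,y\})$. If it gives a potential, we are done with $X_i=X\cup Q\cup\{x,y\}$. Otherwise it gives disjoint $i$-bad switchers $(P_j,P_j')$, $j\in[2m]$, with at most $L$ vertices each. We will contradict Lemma~\ref{lem:switch}.

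\smallskip\noindent\textbf{Step 3: an absorbing path.}
Call $x$, $y$, the vertices of $Q$ and those of the switchers \emph{used}; vertices chosen below also become used. For each $q\in Q$ we build two paths $R_q,R_q^-$ with the same ends such that $V(R_q^-)=V(R_q)\setminus\{q\}$ and $q\in V(R_q)$. This is an absorber of the type used by Montgomery~\cite{Mon}.

Choose two unused neighbors $a,b$ of $q$ and an odd $a$--$b$ path of length at most $\ell$ through unused vertices. If this path is a single edge, let $R_q=aqb$ and $R_q^-=ab$. Otherwise close it to an even cycle by an auxiliary edge $ab$, and build a ladder on this cycle through unused vertices. Exactly one path of the ladder contains $ab$. Replace $ab$ in it by $aqb$ to get $R_q$, and let $R_q^-$ be the other path.

Finally, use paths of length at most $\ell$ to join $x$, all the $P_j$, all the $R_q$ and $y$ into one $x$--$y$ path $R$. Every choice is possible by Step~1, because the total number of vertices used is at most $2+(2m+t)L+(2m+t+1)\ell\le K$.

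\smallskip\noindent\textbf{Step 4: closing the cycle.}
Orient a Hamilton cycle of $G-V(R)$, and write $u^+$ for the successor of $u$. At least $4\gamma n$ of its vertices $u$ are adjacent to both $x$ and $y$, and for at least $3\gamma n>t$ of them $u^+$ has a neighbor in $Q$. So there are two such vertices $u,v$ and some $q\in Q$ adjacent to both $u^+$ and $v^+$. Deleting $uu^+$ and $vv^+$ and adding $u^+qv^+$ turns the cycle into a $u$--$v$ path. Replace $R_q$ by $R_q^-$ in $R$, and join the two paths by $ux$ and $vy$. The result is a Hamilton cycle of $G$ containing every $P_j$, which is the required contradiction.
\end{proof}

\subsection{Structure of subgraphs with potentials}
An $i$-potential for each color $i$ is the same as a map $\phi$ to $\mathbb R^r$ with $\phi(u)+\phi(v)=\bw(uv)$ on all edges. We call this a \emph{vector potential}. The next lemma plays the role of the classification of vertex types in~\cite{CRX}.

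\begin{lemma}\label{lem:classify}
Let $G'$ be a connected colored graph with a vector potential $\phi$, in which every vertex lies in a triangle. Then one of the following holds.
\begin{enumerate}[\upshape(a)]
\item There are a color $k$ and a partition $V_1,\dots,V_r$ with $\phi=\be_i-\frac12\be_k$ on $V_i$, and the edges obey the rules of Construction~I.
\item Only three colors occur, and with these colors the edges obey the rules of Construction~II for some partition into three independent sets.
\end{enumerate}
\end{lemma}

\begin{proof}
A triangle through $u$ gives $2\phi(u)=\be_a+\be_b-\be_c$, where $c$ is the color opposite $u$ and $a,b$ are the colors at $u$. If $a,b,c$ are not all distinct, this vector has the form $2\be_i-\be_k$, possibly with $i=k$, and is congruent to $\be_k$ modulo $2$. Otherwise it is congruent to $\be_a+\be_b+\be_c$. Adjacent vertices have congruent values of $2\phi$, so the residue is the same at all vertices.

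If the residue is $\be_k$, define $V_i$ as in~(a). An edge between $V_i$ and $V_j$ has $\bw=\be_i+\be_j-\be_k$. This is a basis vector only if $k\in\{i,j\}$, which gives~(a). If the residue is $\be_1+\be_2+\be_3$, say, let $V_i$ be the set where $\phi=\frac12(\be_1+\be_2+\be_3)-\be_i$. An edge between $V_i$ and $V_j$ has $\bw=\be_1+\be_2+\be_3-\be_i-\be_j$, which gives~(b).
\end{proof}

For the rest of this section, $G$ is $m$-balanced and $\delta(G)\ge\frac n2$. Let $C(\frac12)$ be the constant from Theorem~\ref{thm:robust}, and put
\[
g=C(\tfrac12)\,rm.
\]
We assume $n\ge C_0rm$, where $C_0$ is a sufficiently large absolute constant; no constant hidden by $O(\cdot)$ depends on $C_0$. We say that $G-X$ has \emph{shape} I, II, III or IV if it obeys the rules of that construction for some parts of arbitrary sizes.

\begin{lemma}\label{lem:sizes}
Suppose that $|X|=O(rm)$ and $G-X$ has one of the four shapes, with $|A|\ge\frac n2-O(rm)$ in the case of shape~IV. Then the part sizes differ from the prescribed ones by $O(rm)$ in total, and $G$ is $O(rm)$-close to the construction.
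\end{lemma}

\begin{proof}
Take a Hamilton cycle and delete its edges that meet $X$ and, for shape~IV, those inside $B$. Only $O(rm)$ edges are deleted, since in shape~IV exactly $2|A|$ edges of the cycle meet $A$. Call the rest $H^*$, and let $s_i$ be the sum of the $H^*$-degrees in $V_i$. Then
\[
\sum_{i=1}^r\Bigl|w_i(H^*)-\frac nr\Bigr|=O(rm)\qquad\text{and}\qquad\sum_{i=1}^r\bigl|\,2|V_i|-s_i\bigr|=O(rm).
\]
We have $s_i=w_i(H^*)$ in shape~I for $i\ne k$, and in shape~IV for $i\in[r]$. In these shapes the size of the one remaining part follows by subtraction. In shape~II we have $s_i=|E(H^*)|-w_i(H^*)$, and in shape~III we have $s_i=2w_i(H^*)$. This proves the first claim. For the second, move the surplus vertices of each part into $X$, and then distribute $X$ among the parts to reach the prescribed sizes.
\end{proof}

\begin{prop}\label{prop:generic}
If $\alpha(G)<\frac n2-g$ and $\kappa(G)\ge g+2$, then $G$ is $O(rm)$-close to Construction~I, or $r=3$ and $G$ is $O(rm)$-close to Construction~II.
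\end{prop}

\begin{proof}
For $|U|\le g$, the graph $G-U$ is $2$-connected with minimum degree at least $\frac n2-g\ge\max\{\frac{n+2}3,\alpha(G)\}$. By Lemma~\ref{lem:NW} it is Hamiltonian. So Theorem~\ref{thm:robust} gives sets $X_i$ and potentials $\phi_i$. Put $X=\bigcup_iX_i$. Then $|X|\le g$, and $G-X$ is connected and has a vector potential. Every neighborhood in $G-X$ has more than $\alpha(G)$ vertices, so every vertex lies in a triangle.

Apply Lemma~\ref{lem:classify}. In case~(b), a Hamilton cycle of $G$ uses some color at least $(n-2g)/3>\frac n4+m$ times, so $r=3$. Lemma~\ref{lem:sizes} completes the proof.
\end{proof}

\subsection{Two tools for the extremal cases}
A \emph{frame} is a partition $V(G)=X\cup P\cup Q$ with $|P|,|Q|\ge\frac{2n}5$, together with a graph $\Gamma$ such that each vertex lies in at most $\frac n{10}$ edges of $\Gamma$ that are missing from $G$. Here $\Gamma$ is either the complete bipartite graph between $P$ and $Q$ (a \emph{bipartite frame}) or the union of the complete graphs on $P$ and on $Q$ (a \emph{clique frame}).

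A linear forest $F\subseteq G$ is \emph{admissible} if it has at most $\frac n{10}$ vertices, every vertex of $X$ has degree two in $F$, and the following holds.
\begin{itemize}
\item In a bipartite frame, $\sum_{v\in P}(2-d_F(v))=\sum_{v\in Q}(2-d_F(v))$.
\item In a clique frame, the number of components of $F$ with one end in $P$ and one end in $Q$ is even and positive.
\end{itemize}
If a Hamilton cycle has at most $\frac n{20}$ edges outside $\Gamma$, then these edges form an admissible forest. Adding paths of $G\cap\Gamma$ that are disjoint from $F$ and from each other preserves admissibility, subject to the size bound. All forests below have $O(rm)$ vertices, so this bound always holds.

\begin{lemma}\label{lem:complete}
Every admissible forest $F$ lies in a Hamilton cycle of $G$ whose other edges all belong to $\Gamma$.
\end{lemma}

\begin{proof}
Regard each vertex outside $F$ as a one-vertex path. We have a spanning family of paths of types $PP$, $QQ$ and $PQ$, according to where their ends lie. We first join them into a cycle by edges of $\Gamma$. In a bipartite frame there are equally many paths of types $PP$ and $QQ$. List the $PQ$ paths, each directed from $P$ to $Q$, followed by the $PP$ and $QQ$ paths alternately. In a clique frame, list the $PQ$ paths in alternating directions, starting from $P$. Insert all $QQ$ paths after the first of them and all $PP$ paths after the second.

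Among all spanning cycles $H$ with $F\subseteq H\subseteq F\cup\Gamma$, choose one with the fewest edges missing from $G$, and orient it. Suppose that $aa^+$ is missing from $G$. If $x\notin V(F)$ is a $\Gamma$-neighbor of $a$, then $xx^+\in\Gamma\setminus F$, and in either kind of frame it follows that $a^+x^+\in\Gamma$. The vertex $a$ has at least $\frac{2n}5-1>\frac{3n}{10}$ neighbors in $\Gamma$. So we can choose $x\notin V(F)$ among them with $ax\in G$ and $a^+x^+\in G$. Replacing $aa^+,xx^+$ by $ax,a^+x^+$ contradicts the choice of $H$.
\end{proof}

The second tool finds vertices that can be attached to either of two sets.

\begin{lemma}\label{lem:flex}
Let $P,Q,X$ be disjoint vertex sets with $|P|,|Q|>3|X|$. There are a partition $X=Y\cup X_P\cup X_Q$ and vertices $p\in P$, $q\in Q$ such that
\begin{enumerate}[\upshape(i)]
\item for each $y\in Y$ we can reserve three neighbors in $P$ and three in $Q$, with all $6|Y|$ reserved vertices distinct;
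\item each vertex of $X_P$ has at most $3|X|$ neighbors in $Q$ and is not adjacent to $q$;
\item each vertex of $X_Q$ has at most $3|X|$ neighbors in $P$ and is not adjacent to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximal set $Y\subseteq X$ satisfying~(i), and fix its reserved vertices. Each $x\in X\setminus Y$ has at most two unreserved neighbors in $Q$, or at most two in $P$. Put $x$ into $X_P$ in the first case and into $X_Q$ otherwise. At most $3|Y|+2|X_P|\le3|X|$ vertices of $Q$ are reserved or adjacent to $X_P$; let $q$ be any other vertex of $Q$. This gives~(ii), and (iii) is symmetric.
\end{proof}

A \emph{cherry from $x$ into $S$} is a path of length two with middle vertex $x$ and both ends in $S$.

\subsection{Graphs with a small separator}
\begin{prop}\label{prop:sep}
If $\kappa(G)\le g+1$, then $r=2$, the graph $G$ is $O(m)$-close to Construction~III, and $\delta(G)<\frac n2+m$.
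\end{prop}

\begin{proof}
Write $V(G)=X\cup P\cup Q$, where $|X|\le g+1$, the sets $P,Q$ are nonempty, and no edge joins them. The degree condition gives $\frac n2-|X|<|P|,|Q|<\frac n2$. Each vertex of $P$ is adjacent to all but at most $g+1$ vertices of $P$, and likewise for $Q$. So we have a clique frame. Let $F_0$ be the admissible forest formed by the edges of some Hamilton cycle that meet $X$.

The graph $G[P\setminus V(F_0)]$ is $(36m,3)$-linked. It cannot contain $2m$ disjoint $i$-bad switchers with at most $18$ vertices each: adding one path from each to $F_0$ and applying Lemma~\ref{lem:complete} would contradict Lemma~\ref{lem:switch}. By Proposition~\ref{prop:potential}, applied to every color, it has a vector potential after $36rm$ deletions. The remaining graph is connected, has every vertex in a triangle, and has no independent set of more than $g+1$ vertices. So case~(a) of Lemma~\ref{lem:classify} holds, and all but at most $g+1$ of its vertices lie in $V_k$. The same argument applies to $Q$.

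After moving $O(rm)$ vertices into $X$, we may therefore assume that $G[P]$ and $G[Q]$ are monochromatic. A Hamilton cycle has $\frac n2-O(rm)$ edges in each of them. Since $G$ is $m$-balanced, $r=2$ and the two colors differ, say color $1$ on $P$ and color $2$ on $Q$. Lemma~\ref{lem:sizes} shows that $G$ is $O(m)$-close to Construction~III.

Suppose now that $\delta(G)\ge\frac n2+m$, and apply Lemma~\ref{lem:flex}. Then
\[
n+2m\le d(p)+d(q)\le(|P|-1+|X_P|+|Y|)+(|Q|-1+|X_Q|+|Y|)=n-2+|Y|,
\]
so $|Y|\ge2m+2$. Join two vertices of $Y$ to one reserved neighbor in $P$ and one in $Q$ each. Every other $y\in Y$ has, on its reserved neighbors, a monochromatic cherry into $P$ and a monochromatic cherry into $Q$. Each vertex of $X_P$ has at least $\frac n2-4|X|$ neighbors in $P$, and similarly for $X_Q$. So we can greedily fix disjoint cherries from $X_P$ into $P$ and from $X_Q$ into $Q$ that avoid all reserved vertices.

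Choosing one of the two cherries at each of the $|Y|-2$ vertices gives an admissible forest $F$. If $f$ edges of $F$ meet $P$, then the Hamilton cycle $H$ from Lemma~\ref{lem:complete} has
\[
w_1(H)=|P|-\frac f2+w_1(F).
\]
A monochromatic cherry into $P$ contributes $-1$ or $1$ to this expression, and one into $Q$ contributes $0$ or $2$. So each of the $|Y|-2\ge2m$ independent choices changes $w_1(H)$ by at least one, contradicting~\eqref{eq:spread}.
\end{proof}

\subsection{Graphs with a large independent set}
\begin{prop}\label{prop:indep}
If $\alpha(G)\ge\frac n2-g$, then $G$ is $O(rm)$-close to Construction~IV. If moreover $\delta(G)\ge\frac n2+m$, then $G$ is $O(rm)$-close to Construction~I.
\end{prop}

\begin{proof}
Let $A$ be a largest independent set, so that $\frac n2-g\le|A|\le\frac n2$. Each vertex of $A$ has at most $g$ non-neighbors outside $A$. Let $X$ be the set of vertices outside $A$ with more than $\frac n{10}$ non-neighbors in $A$. Then $|X|\le5g$, and with $B=V(G)\setminus(A\cup X)$ we obtain a bipartite frame with sides $A$ and $B$.

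A bounded number of times, we will move $O(rm)$ vertices from $A\cup B$ into $X$, keeping the same names. So we always have a bipartite frame, and every Hamilton cycle has at most $n-2|A|+2|X|=O(rm)$ edges outside $\Gamma$.

\smallskip\noindent\textbf{Step 1: one side decides the colors.}
Let $F_0$ consist of the edges of some Hamilton cycle outside $\Gamma$. For each color $i$ take a maximal family of disjoint $i$-bad switchers on five vertices in $G[A,B]-V(F_0)$. By Lemmas~\ref{lem:switch} and~\ref{lem:complete}, each family has fewer than $2m$ members. Move their vertices and $V(F_0)$ into $X$.

Let $a,a'\in A$ be distinct, with distinct common neighbors $b,b'\in B$. They have a third common neighbor $c\in B$, and the switcher $(baca'b',\,ba'cab')$ is not bad for any color. Hence
\begin{equation}\label{eq:square}
\bw(ab)-\bw(a'b)=\bw(ab')-\bw(a'b').
\end{equation}
If every vertex of $B$ sends only one color to $A$, then $G-X$ has shape~IV with $B$ deciding. Otherwise fix $a,a',b$ with $\chi(ab)\ne\chi(a'b)$. By~\eqref{eq:square}, $\chi(ab')=\chi(ab)$ for all common neighbors $b'\in B$ of $a$ and $a'$. Move the at most $2g$ other vertices of $B$ into $X$. Now $a$ is joined to all of $B$ in one color, and~\eqref{eq:square} shows that every vertex of $A$ sends only one color to $B$. So $G-X$ has shape~IV with $A$ deciding. In both cases Lemma~\ref{lem:sizes} gives the first assertion.

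From now on assume $\delta(G)\ge\frac n2+m$, and let $V_1,\dots,V_r$ be the parts of the deciding side. We will repeatedly use the following observation.
\begin{quote}
$(*)$ If $O(rm)$ vertices cover all edges of $G[B]$, then we are done.
\end{quote}
Indeed, after moving them into $X$, the graph $G-X$ has shape~I, with large part the union of $V_1$ and the non-deciding side. Then Lemma~\ref{lem:sizes} applies.

\smallskip\noindent\textbf{Step 2: the edges inside $B$ behave uniformly.}
With respect to the current partition, put $\psi(v)=\be_i$ for $v\in V_i$ and $\psi(v)=0$ for all other vertices. For each edge define
\[
\bd(uv)=\bw(uv)-\psi(u)-\psi(v).
\]
We denote the coordinates of $\bd$ by $\Delta_1,\dots,\Delta_r$ and extend them additively to sets of edges. As $\bd$ vanishes on $G[A,B]$, the cycle $H$ that Lemma~\ref{lem:complete} provides for $F$ satisfies $\bw(H)=2\sum_v\psi(v)+\bd(F)$. By~\eqref{eq:spread}, any two admissible forests satisfy
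\begin{equation}\label{eq:defect}
|\Delta_i(F)-\Delta_i(F')|<2m\qquad\text{for all }i\in[r].
\end{equation}

By $(*)$ we may assume that $G[B]$ has a matching $M_0$ of size $2m$. By Lemma~\ref{lem:posa}, some Hamilton cycle contains $M_0$. Its edges outside $\Gamma$ form an admissible forest $F_1\supseteq M_0$. Then $(F_1\setminus M_0)\cup M$ is admissible for every matching $M$ of size $2m$ in $G[B]-V(F_1)$.

On edges, $\Delta_i$ takes values in $\{-2,-1,0,1\}$. By~\eqref{eq:defect}, at most one value is taken on all edges of some matching of size $2m$ in $G[B]-V(F_1)$. For each other value, fewer than $4m$ vertices cover the edges of this graph that take it. Move these vertices, for all $i$, into $X$, together with $V(F_1)$. This does not change $\bd$ on the remaining edges of $G[B]$, and $\bd$ is now constant on them. By $(*)$ we may assume that $G[B]$ still has a matching $M$ of size $2m+1$.

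If $A$ is deciding, then $\bd=\bw$ on $G[B]$, so all these edges have one color $k$. Then $G-X$ has shape~I with large part $V_k\cup B$, and we are done.

Suppose that $B$ is deciding, and take an edge of $G[B]$, say of color $h$ between $V_i$ and $V_j$ (possibly $i=j$). The constant value of $\bd$ is $\be_h-\be_i-\be_j$. If $h\in\{i,j\}$, this equals $-\be_k$ for some $k$. Then every edge of $G[B]$ has an end in $V_k$ and has the color of the part containing its other end. So $G-X$ has shape~I with large part $V_k\cup A$, and again we are done.

\smallskip\noindent\textbf{Step 3: the case $h\notin\{i,j\}$.}
Now every edge of $G[B]$ has color $h$ and joins $V_i$ to $V_j$. In particular, no such edge meets $V_h$. Put $\xi=|X|+\frac n2-|A|=O(rm)$. If $|V_h|\le10\xi$, then Lemma~\ref{lem:sizes} gives $|V_i|=O(rm)$, and $(*)$ applies. So assume $|V_h|>10\xi$. We will reach a contradiction.

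Apply Lemma~\ref{lem:flex} with $P=A$ and $Q=V_h$. The vertex $p$ has no neighbor in $A\cup X_Q$, while all neighbors of $q$ lie in $A\cup X_Q\cup Y$. Hence
\[
|A|+|X_Q|\le\frac n2-m\qquad\text{and}\qquad|A|+|X_Q|+|Y|\ge\frac n2+m.
\]
So there is a set $Y_1\subseteq Y$ with $|Y_1|\ge m$ and $|A|+|X_Q|+|Y_1|=\lfloor n/2\rfloor$.

Each vertex of $X_Q$ has at least $\frac n2-4|X|$ neighbors in $B$. The number of neighbors in $A$ of a vertex of $X_P$ is at least
\[
\frac n2-(n-|A|-|V_h|)-3|X|\ge|V_h|-3\xi>3|X|.
\]
We can therefore greedily choose disjoint cherries from $X_Q$ into $B$ and from $X_P$ into $A$, avoiding $V(M)$ and the reserved vertices. Using reserved vertices, add cherries from $Y_1$ into $V_h$ and from $Y\setminus Y_1$ into $A$. If $n$ is odd, add one edge of $M$. Call the resulting forest $F$. It is admissible, because
\[
|A|-|X_P|-|Y\setminus Y_1|=|B|-|X_Q|-|Y_1|-(n-2\lfloor n/2\rfloor).
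\]

Obtain $F'$ from $F$ as follows. At $m$ vertices of $Y_1$, replace the cherry into $V_h$ by a cherry on reserved neighbors in $A$. Then add $2m$ further edges of $M$. Both sums in the definition of admissibility decrease by $2m$, so $F'$ is admissible. We have $\Delta_h\le0$ on edges between $X$ and $V_h$, $\Delta_h\ge0$ on edges between $X$ and $A$, and $\Delta_h=1$ on the edges of $M$. Thus $\Delta_h(F')-\Delta_h(F)\ge2m$, contradicting~\eqref{eq:defect}.
\end{proof}

\subsection{Finishing the proofs of Theorems~\ref{thm:sharp}, \ref{thm:dirac} and~\ref{thm:rfree}}
\begin{proof}[Proof of Theorems~\ref{thm:sharp} and~\ref{thm:dirac}]
Take $C\ge C_0$. If $n<C_0rm$, we may delete all vertices. Otherwise one of Propositions~\ref{prop:generic}, \ref{prop:sep} and~\ref{prop:indep} applies, which proves Theorem~\ref{thm:dirac}. When $\delta(G)\ge\frac n2+m$, the case of Proposition~\ref{prop:sep} cannot occur, and Proposition~\ref{prop:indep} yields Construction~I. This proves Theorem~\ref{thm:sharp}.
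\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rfree}]
For large $C$, the degree condition implies $n\ge C_0rm$, $\alpha(G)<\frac n2-g$ and $\kappa(G)\ge g+2$. Take $X_i$, $\phi_i$ and $X$ from the proof of Proposition~\ref{prop:generic}, and recall that $|X_i|=O(m)$. As $r\ge4$, case~(a) of Lemma~\ref{lem:classify} holds for $G-X$, with some color $k$ and large part $Z$.

At most $\alpha(G)+g<\frac n2$ vertices of $G$ lie outside $Z$, so every vertex $v$ has a neighbor $v^*\in Z$. Partition $V(G)$ into the sets $W_i=\{v:\chi(vv^*)=i\}$. For $v\notin X_i$ we have $\phi_i(v)=w_i(vv^*)-\phi_i(v^*)$, and $\phi=\frac12\be_k$ on $Z$. Hence
\begin{equation}\label{eq:phi}
\phi_i=\mathbf 1_{W_i}\ \text{ outside }X_i\quad(i\ne k),\qquad\phi_k=\mathbf 1_{W_k}-\tfrac12\ \text{ outside }X_k.
\end{equation}
A Hamilton cycle $H$ has $w_i(H)=2\sum_{v\notin X_i}\phi_i(v)+O(m)$. So each $|W_i|$ is within $O(m)$ of the size prescribed in Construction~I. Moving surplus vertices to the sets that are too small gives a partition $V_1,\dots,V_r$ with the prescribed sizes and $|V_i\triangle W_i|=O(m)$ for every $i$.

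By~\eqref{eq:phi}, all edges inside $W_k\setminus X_k$ have color $k$, and all edges between $W_i\setminus X_i$ and $W_k\setminus X_i$ have color $i$. Moreover $G-(W_k\cup X_k)$ has no edge, since such an edge would have $w_k=-1$. Thus in each of $G[V_k]$, $G[V_i,V_k]$ and $G-V_k$, the offending edges are covered by $O(m)$ vertices. They therefore contain no matching of size $Cm$ when $C$ is large.
\end{proof}

\section{Concluding remarks}
Theorems~\ref{thm:sharp} and~\ref{thm:dirac} describe all $m$-balanced Dirac graphs, with the exact degree at which the list of structures changes and with an error of the optimal order. We have not tried to optimize the absolute constants.

Below Dirac's bound, potentials take the place of this list. The conclusion of Theorem~\ref{thm:robust} is the natural one, since it implies in turn that the number of edges of each color varies by at most a constant multiple of $m$ over all Hamilton cycles. Our proof uses the density of $G$ to find short paths and a small almost-dominating set, and we do not know whether this hypothesis is needed.

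\begin{question}
Does Theorem~\ref{thm:robust} hold with an absolute constant $C$ and no assumption on the minimum degree, if the potentials may be unbounded?
\end{question}

\end{document}
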